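\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof.} }{\hfill\rule{6pt}{6pt}\par\medskip}

\title{Global bifurcation for gravitating magnetic monopoles\\ and their black holes\thanks{AMS Subject Classification: 34C23, 34B40, 83C20, 81T13.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\medskip\noindent
{\small We consider the static, spherically symmetric $SU(2)$ Einstein--Yang--Mills--Higgs equations, with gravitational coupling $\alpha>0$ and Higgs self-coupling $\beta\ge0$. For $\alpha^2<\min\{3/4,\,1/2+1/\beta\}$, a rotation number argument shows that infinitely many continua of non-abelian black holes bifurcate from the Reissner--Nordstr\"om family and reach zero horizon radius. As an application we obtain, for the same parameters, regular gravitating monopoles with any prescribed number of nodes. For each number of nodes there is a connected branch of monopoles which ends with the formation of a degenerate horizon. No monopole exists when $\alpha$ is large.}

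\medskip\noindent
{\bf Keywords.} Gravitating monopole, hairy black hole, rotation number, global bifurcation.

\section{Introduction}

In this paper we prove two global existence results (Theorems \ref{main-bh} and \ref{main-mon}) for the system
\begin{equation}\label{EYMH}
\begin{aligned}
(A\mu W')'&=AW\Big(\frac{W^2-1}{r^2}+H^2\Big),&\quad
m'&=\mu\Big(W'^2+\frac{r^2H'^2}{2}\Big)+V,\\
(A\mu r^2H')'&=AH\Big(2W^2+\frac{\beta^2r^2}{2}(H^2-\alpha^2)\Big),&
A'&=\frac{2A}{r}\Big(W'^2+\frac{r^2H'^2}{2}\Big),
\end{aligned}
\end{equation}
where $\mu=1-2m/r$ and
\[
V=\frac{(1-W^2)^2}{2r^2}+W^2H^2+U,\qquad U=\frac{\beta^2r^2}{8}(H^2-\alpha^2)^2 .
\]
These are the Einstein--Yang--Mills--Higgs equations for the 't~Hooft--Polyakov ansatz and the metric $-A^2\mu\,dt^2+\mu^{-1}dr^2+r^2d\Omega^2$, in the units of \cite{BFM95}. The parameter $\alpha>0$ measures the strength of gravity, and $\beta\ge0$ is the ratio of the Higgs mass to the vector boson mass. We look for solutions with $\mu,A,H>0$ such that
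\begin{equation}\label{infinity}
W\to0,\quad H\to\alpha,\quad A\to1,\quad m\to M<+\infty\qquad(r\to+\infty).
\end{equation}
Such a solution is a \emph{monopole} if it is defined for all $r>0$ and $W,H/r,\mu,A$ extend to even analytic functions near $r=0$, with $W(0)=\mu(0)=1$ and $H'(0)>0$. It is a \emph{black hole} of radius $r_h>0$ if it is defined for $r>r_h$ and extends analytically to $r_h$, with $\mu(r_h)=0<\mu'(r_h)$. A black hole is \emph{non-abelian} if $W\not\equiv0$. The zeros of $W$ are called \emph{nodes}.

The question whether the 't~Hooft--Polyakov monopole survives the coupling to gravity goes back to P.~van Nieuwenhuizen, D.~Wilkinson and M.~Perry \cite{NWP}. The expected answer comes from the computations of K.~Lee, V.~Nair and E.~Weinberg \cite{LNW}, M.~Ortiz \cite{Or}, and P.~Breitenlohner, P.~Forg\'acs and D.~Maison \cite{BFM92,BFM95}; see also \cite{LW} and the review \cite{VG}. Numerically, there are a nodeless monopole and a sequence of radial excitations. Each of them can be continued in $\alpha$ until a degenerate horizon forms, and nothing is found for large $\alpha$. There are also ``black holes inside monopoles'', which for $\alpha<\sqrt3/2$ merge with the Reissner--Nordstr\"om solution as their radius grows.

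Much less has been proved. T.~Oliynyk \cite{Ol} constructed the gravitating monopole for $\beta=0$ and sufficiently weak gravity, by perturbing the explicit flat solution. To our knowledge, there is no existence proof in an explicit range of $\alpha$, none for the excited monopoles, and no global result on the branches. Without the Higgs field, solitons and black holes with any number of nodes were obtained by one-parameter shooting in \cite{SW,SWY,BFM94}, and W.~Ruan \cite{Ru} combined shooting with degree theory for $SU(3)$ black holes.

Our results hold for every $\beta\ge0$. Set
\begin{equation}\label{alphastar}
\alpha_*=\alpha_*(\beta)=\Big(\min\Big\{\frac34,\ \frac12+\frac1\beta\Big\}\Big)^{1/2},
\end{equation}
with $1/0=+\infty$; thus $\alpha_*=\sqrt3/2$ for $\beta\le4$, and $\alpha_*>1/\sqrt2$ always. We show that \emph{for every $\alpha\in(0,\alpha_*)$ and every integer $k\ge0$ there is a monopole with exactly $k$ nodes}. It is a limit of black holes on a continuum which bifurcates from the Reissner--Nordstr\"om family (Theorem \ref{main-bh}). Moreover, a connected set of $k$-node monopoles joins $\alpha=0$ to a degenerate horizon, and there are no monopoles for large $\alpha$ (Theorem \ref{main-mon}). Remark \ref{final} compares \eqref{alphastar} with the numerical thresholds.

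The scheme of the proof is taken from the work of A.~Capietto, W.~Dambrosio and D.~Papini \cite{CDP} on singular Dirac systems in the half-line, which lies in the tradition of P.~Rabinowitz \cite{Ra}. There, a nonlinear solution is regarded as a solution of a linear planar system, whose rotation number labels the eigenvalues and is preserved along the bifurcating continua. For \eqref{EYMH} the main difficulty is that the leading coefficient $\mu$ is itself an unknown, and may degenerate along a continuum. We overcome it by using the rotation number also as an a priori bound: for $\alpha<\alpha_*$, a solution close to such a degeneration makes a large number of turns.

In Section \ref{sec2} we write \eqref{EYMH} as an autonomous system. Subsection \ref{sec21} contains estimates for large and small $r$. In Subsection \ref{sec22} we classify the degenerations which are compatible with bounded rotation (Proposition \ref{throat}) and deduce compactness. Section \ref{sec3} deals with the linearization at the Reissner--Nordstr\"om solution, where the horizon radius plays the role of the eigenvalue. The bifurcation theorem is proved in Subsection \ref{sec41} and applied to monopoles in Subsection \ref{sec42}.

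\medskip
Throughout, $\beta\ge0$ and the integer $k\ge0$ are fixed. A continuum is a nonempty compact connected set.

\section{The radial system}\label{sec2}

We shall use the following standard fact, both at the horizon and at the centre.

\begin{lemma}\label{ivp} {\rm(cf. \cite[Prop. 1]{BFM94})}
Let $B$ be a diagonal matrix with nonnegative entries, let $BY_0=0$, and let $G(t,Y)$ be analytic near $(0,Y_0)$. Then $dY/dt=-BY/t+G(t,Y)$ has a unique local solution with $Y(0^+)=Y_0$. It is analytic at $t=0$ and depends continuously on $Y_0$ and on parameters.
\end{lemma}
Indeed, the problem is equivalent to $Y(t)=Y_0+t\int_0^1s^BG(st,Y(st))\,ds$. For small $|t|$ the right-hand side is a contraction, on continuous as well as on holomorphic functions.

As in \cite{BFM94,BFM95}, we introduce $N=\sqrt\mu$, a variable $\tau$ with $dr=rN\,d\tau$, and $\kappa=\frac{d}{d\tau}\log(rAN)$. A dot denotes $d/d\tau$, and
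\[
K=\frac{\dot W^2}{r^2}+\frac{\dot H^2}{2},\qquad b=\kappa-2N,\qquad v=\kappa-N,\qquad X=\kappa+N.
\]
Where $N>0$, system \eqref{EYMH} is equivalent to
\begin{equation}\label{sys}
\begin{aligned}
&\dot r=rN,\qquad \dot N=\tfrac12(1-N^2)-K-V,\\
&\dot\kappa=1-\kappa^2+2\dot W^2/r^2-2W^2H^2-4U,\\
&\ddot W+b\dot W+(1-W^2-r^2H^2)W=0,\\
&\ddot H+\kappa\dot H=\big(2W^2+\tfrac12\beta^2r^2(H^2-\alpha^2)\big)H,
\end{aligned}
\end{equation}
together with the constraint
\begin{equation}\label{constraint}
\Gamma:=2N\kappa-1-N^2-2K+2V=0 .
\end{equation}
Here $\dot m=rN(K+V)$ and $\dot A/A=2K/N$. Differentiation shows that \eqref{sys} implies $\dot\Gamma=-X\Gamma$. From \eqref{sys} and \eqref{constraint} we obtain
\begin{gather}
\dot N=Nv-2K,\qquad \dot v=-\kappa v+\frac{2\dot W^2+(1-W^2)^2}{r^2}-2U,\label{Nv}\\
\dot X=1-\tfrac14X^2-\tfrac34v^2-\dot H^2-2W^2H^2-4U\le1-\tfrac14X^2.\label{X}
\end{gather}
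The use of the quantity $X$ also comes from \cite{BFM94}. We denote by $\omega$ a positive solution of $\dot\omega=\kappa\omega$.

To start from a horizon, we write $W=p\varphi$, where $p\in\R$ and $\varphi$ solves the linear equation
\begin{equation}\label{lin}
\ddot\varphi+b\dot\varphi+(1-W^2-r^2H^2)\varphi=0 .
\end{equation}
Lemma \ref{ivp} applies to $Y=(r,\varphi,H,N,\dot\varphi,\dot H,\kappa-1/\tau)$, with
\[
B={\rm diag}(0,0,0,0,1,1,2),\qquad Y_0=(r_h,1,h,0,0,0,0).
\]
We call the result the \emph{horizon solution} with data $(\alpha,r_h,p,h)$. Note that $\varphi\not\equiv0$ even if $p=0$. The constraint holds, because $\Gamma$ is bounded and $X\sim1/\tau$ near $0$.

By \eqref{Nv}, $rN/\omega$ is nonincreasing, and its limit at $0$ is a positive multiple of $\dot N(0)$. Hence, for any $L>0$,
\begin{equation}\label{Npos}
N(L)>0\quad\Longrightarrow\quad N>0\ \hbox{ in }(0,L]\quad\hbox{and}\quad\dot N(0)>0 .
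\end{equation}
By uniqueness, $r,\varphi,H$ are even in $\tau$ and $N$ is odd. If $\dot N(0)>0$, then $\tau^2$ is an analytic function of $r$ near $r_h$. So are $W,H,\mu,A$, and $\mu'(r_h)=2\dot N(0)/r_h>0$.

\begin{definition}\label{orbit}\rm
Let $0<L\le+\infty$ and $J=[0,L]\cap\R$. A \emph{horizon orbit} is a horizon solution on $J$, with $p\ge0$, such that $H>0$ in $J$, $N>0$ in $J\setminus\{0\}$, and
\[
\varphi(L)=0,\qquad H(L)=\alpha .
\]
If $L=+\infty$, these values are limits, and we also require $r\to+\infty$. An \emph{orbit} is either a horizon orbit or a monopole. For a monopole we take $J=\R$, $L=+\infty$, $r(0)=1$ and $\varphi=W$. The \emph{index} of an orbit is the number of zeros of $\varphi$ in the interior of $J$.
\end{definition}

\begin{lemma}\label{basic}
Every orbit has the following properties.
\begin{enumerate}
\item[(i)] $N\le1$, $|W|\le1$ and $H\le\alpha$.
\item[(ii)] $\int_I(K+V)\,d\tau\le3/2$ for every interval $I\subset J$ of length at most $1$.
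\item[(iii)] $|X|\le2$ for a monopole, and $-2\coth\frac{L-\tau}2\le X\le2\coth\frac\tau2$ for a horizon orbit. Thus $|\kappa|,|b|\le8$ at distance at least $1$ from the ends of $J$.
\item[(iv)] If $\sup r\ge1$, then $X\ge-2$ and $\dot H\le4H$ everywhere, and $|\kappa|,|b|\le8$ for $\tau\ge1$.
\item[(v)] If $\beta=0$, then $\kappa\ge N$ and $\dot H\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $m$ is nondecreasing, $m\ge0$ and $N\le1$. If $H>\alpha$ somewhere, then $H$ has a maximum at some $\tau_0<L$, with $\dot H(\tau_0)=0$. The function $\omega\dot H$ is nondecreasing as long as $H\ge\alpha$. Thus $H\ge H(\tau_0)$ up to $L$, which is absurd. The same argument, with $\omega\dot W/r^2$, applies to $\pm W$.

(ii) Integrate the equation for $N$ in \eqref{sys} and use $0\le N\le1$.

(iii) By \eqref{X}, a violation of these bounds would force $X$ to blow up in the interior of $J$.

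(iv) If $L=+\infty$, the bound $X\ge-2$ is contained in (iii). If $L<+\infty$, then $V(L)=1/(2r(L)^2)\le1/2$, so $\kappa(L)>0$ by \eqref{constraint}. Since the region $X<-2$ is positively invariant, $X\ge-2$. Hence $\kappa\ge-3$. The function $y=\dot H/H$ satisfies $\dot y\le2-\kappa y-y^2$, which is negative at $y=4$, and $y$ tends to $0$ or $1$ at the left end of $J$.

(v) If $\beta=0$, then $\omega v$ and $\omega\dot H$ are nondecreasing and have nonnegative limits at the left end of $J$.
\end{proof}

\subsection{Estimates for large and small radii}\label{sec21}

We begin with three elementary facts. We write $I_\tau=[\tau-1,\tau]$.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] If $\ddot f+c\dot f=g$ and $|c|\le8$ in $I_\tau$, then $|\dot f(\tau)|\le C\sup_{I_\tau}(|f|+|g|)$.
\item[(b)] Let $\tau\le L$ and $I'=[\tau-2,\min(\tau+1,L)]$. Assume that $-\ddot f-c\dot f+Qf=g$ in $I'$, with $|c|\le8$ and $Q\ge0$, and that $f(L)=0$ if $L\in I'$. Then $\int_{I_\tau}(\dot f^2+Qf^2)\le C\int_{I'}(f^2+g^2)$.
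\item[(c)] Let $f,g\ge0$ in an interval starting at $s$. Assume that $\int g\le1/16$ on each subinterval of length at most $1$, and that $\dot f\ge1/5-g$ whenever $f\le3/4$. Then $f\ge1/2$ from $s+6$ on.
\end{enumerate}
Here $C$ is an absolute constant.
\end{lemma}
\begin{proof}
For (a), apply Gronwall's lemma from a point where $|\dot f|\le2\sup|f|$. For (b), multiply by $\zeta^2f$, where $\zeta$ is a cut-off equal to $1$ in $I_\tau$ and supported in $[\tau-2,\tau+1]$, and integrate by parts. In (c), $f\ge3/4$ somewhere in $[s,s+6]$, since $6(1/5-1/16)>3/4$. If $f$ then stays below $3/4$ for a time $t$, its value is at least $3/4+t/5-(t+1)/16>1/2$.
\end{proof}

\begin{proposition}\label{large}
Let $0<\alpha_1\le\alpha\le\alpha_2$. There exist $\rho\ge1$, $T$ and $C$, depending only on $\alpha_1,\alpha_2,\beta$, with the following property. Given an orbit, let $\sigma$ be the least $\tau\ge1$ with $r(\tau)\ge\rho$, and assume that $\sigma$ exists. Then, for all $\tau\in J$ with $\tau\ge\sigma+T$,
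\begin{gather}
N\ge\frac12,\qquad H\ge\frac\alpha2,\qquad \alpha-H\le Ce^{-(\tau-\sigma)/4},\qquad
\int_{I_\tau}r(K+V)\le Cr(\sigma)e^{-(\tau-\sigma)/4},\label{far1}\\
|\varphi(\tau)|\le|\varphi(\sigma+T)|\,e^{-(\tau-\sigma-T)},\qquad \varphi(\tau)\ne0\ \hbox{ unless }\tau=L.\label{far2}
\end{gather}
\end{proposition}
\begin{proof}
The constants $C$ below do not depend on the choice of $\rho\ge1$. Note that $r$ changes at most by a factor $e$ in a unit interval, and that Lemma \ref{basic}(iv) applies. Lemma \ref{elem}(b), with $f=W$, $Q=r^2H^2$ and $g=(1-W^2)W$, gives
\begin{equation}\label{gauge}
\int_{I_\tau}\Big(\frac{\dot W^2}{r^2}+\frac{(1-W^2)^2}{2r^2}+W^2H^2\Big)\le\frac{C}{r(\tau)^2},\qquad\tau\ge3 .
\end{equation}

Assume first that $\beta>0$. The function $\eta=\alpha-H$ solves
\[
-\ddot\eta-\kappa\dot\eta+Q\eta=2W^2H,\qquad Q=\tfrac12\beta^2r^2H(\alpha+H).
\]
Since $U\ge\beta^2\alpha^2r^2\eta^2/8$, Lemma \ref{basic}(ii) gives $\int_{I_\tau}\eta^2\le C/r(\tau)^2$. By \eqref{gauge} and Lemma \ref{elem}(b), $\int_{I_\tau}(\dot\eta^2+Q\eta^2)\le C/r(\tau)^2$ for $\tau\ge\sigma+3$. In particular $\eta\le C/r$ in $I_\tau$. For $\rho$ large this yields $H\ge\alpha/2$, whence $U\le Q\eta^2$ and
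\[
\int_{I_\tau}(K+V)\le\frac{C}{r(\tau)^2}\le\frac1{16}.
\]
Lemma \ref{elem}(c), with $f=N$, shows that $N\ge1/2$ for $\tau\ge\sigma+8$. Thus $r(\tau)\ge r(\sigma)e^{(\tau-\sigma-8)/2}$, and \eqref{far1} follows.

Now let $\beta=0$. Then $\kappa\ge0$ and $\dot\kappa\ge1-\kappa^2-2W^2H^2$. For $\rho$ large, \eqref{gauge} and Lemma \ref{elem}(c) give $\kappa\ge1/2$ for $\tau\ge\sigma+8$. By \eqref{gauge} we also have $\int_{I_\tau}rW^2H\le C$. From $\ddot H\le-\dot H/2+2W^2H$ and $0\le\dot H\le4\alpha$ we infer that
\[
\dot H\le Ce^{-(\tau-\sigma)/2}+C/\rho .
\]
Hence $\int_{I_\tau}(K+V)\le1/16$ once $\rho$ and $\tau-\sigma$ exceed a constant. As before, after a further time $6$ we have $N\ge1/2$, so that $r(\tau)\ge r(\sigma)e^{(\tau-\sigma)/2}/C$. Finally, $\kappa\ge N$ implies $\frac{d}{d\tau}(r\dot H)\le2rW^2H$. Therefore $r\dot H\le Cr(\sigma)(\tau-\sigma)$ for $\tau\ge\sigma+2$. Together with \eqref{gauge} and $\alpha-H(\tau)=\int_\tau^L\dot H$, this gives \eqref{far1}.

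In both cases we may take $\rho\ge8/\alpha_1$, so that $r^2H^2-1\ge15$ for $\tau\ge\sigma+T$. There the maximum principle holds for \eqref{lin}, and $e^{-\tau}$ is a supersolution because $1-b\le9$. Since $\varphi(L)=0$ and $\varphi\not\equiv0$, we obtain \eqref{far2}.
\end{proof}

\begin{corollary}\label{radius}
A horizon orbit with $L=+\infty$ is a black hole. Moreover, for horizon orbits with $\alpha\in[\alpha_1,\alpha_2]$ and $L\ge\sigma+T$, we have $H\ge\frac12\alpha e^{-4(\sigma+T)}$ in $J$, and $r_h$ is bounded above in terms of $\alpha_1,\alpha_2,\beta$.
\end{corollary}
\begin{proof}
By \eqref{far1}, $m$ and $\log A$ have finite limits when $L=+\infty$, and we can normalize $A$ so that \eqref{infinity} holds. The lower bound for $H$ follows from \eqref{far1} and $\dot H\le4H$. If $r_h\ge\rho$, then $\sigma=1$. So $rH\ge1$ in $J$ if $r_h$ exceeds a suitable constant. In that case $\varphi$ is nondecreasing by \eqref{lin}, contrary to $\varphi(L)=0$.
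\end{proof}

Next we show that rough bounds already imply regularity at the centre.

\begin{proposition}\label{centre}
Let a solution of \eqref{sys}--\eqref{constraint} in $(-\infty,0]$ satisfy $0<N\le1$, $|X|\le2$, $|W|\le1$ and $0<H\le\alpha$. Assume that $r\to0$ and $W\to1$ as $\tau\to-\infty$. Then the solution has at $r=0$ the behaviour required of a monopole.
\end{proposition}
\begin{proof}
Set $y=1-W\ge0$. In some half-line $\tau\le\tau_1$ we have
\[
\ddot y+b\dot y\ge\tfrac95y-\alpha^2r^2,\qquad \ddot H+\kappa\dot H\ge\tfrac32H .
\]
Let $\psi=r^a$, with $0<a<3$. Since $\dot N\le Nv$ and $v\le2-2N$,
\[
\ddot\psi+b\dot\psi\le\big(4aN-a(5-a)N^2\big)\psi\le\frac{4a}{5-a}\,\psi,\qquad
\ddot\psi+\kappa\dot\psi\le\big(4aN-a(3-a)N^2\big)\psi\le\frac{4a}{3-a}\,\psi .
\]
For $a=3/2$ the first constant is $12/7<9/5$. For $a=4/5$ the second is $16/11<3/2$. Hence, for $C$ large and every $\e>0$, neither $y-Cr^{3/2}$ nor $H-Cr^{4/5}-\e e^{-\tau/8}$ has a positive maximum in $(-\infty,\tau_1]$. Using also Lemma \ref{elem}(a), we get
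\[
y,\dot y=O(r^{3/2}),\qquad H,\dot H=O(r^{4/5}).
\]
Thus $m'=K+V=O(r)$. Since $0\le m\le r/2$, it follows that $\mu=1+O(r)$. In the variable $s=\log r$, system \eqref{EYMH} now gives
\[
y_{ss}-y_s-2y=O(r^{5/2}),\qquad H_{ss}+H_s-2H=O(r^{9/5}).
\]
By variation of constants, $y,y_s=O(r^2)$ and $H,H_s=O(r)$. Consequently $m=O(r^3)$.

Write $W=1-r^2f$, $H=rg$ and $\mu=1-r^2z$. We have shown that $f,g,z,rf',rg'$ are bounded. System \eqref{EYMH} takes the form
\[
f''+\frac4rf'=G_1,\qquad g''+\frac4rg'=G_2,\qquad rz'+3z=G_3,
\]
where the $G_i$ are analytic functions of $(r^2,f,g,z,rf',rg')$. When $r^2=rf'=rg'=0$, the function $G_3$ reduces to $3z_0$, with $z_0=4f^2+g^2+\beta^2\alpha^4/12$. Integration gives $f',g',z-z_0=O(r)$. Therefore $(f,g,f',g',z-z_0)$ is a solution of the kind considered in Lemma \ref{ivp}, with $B={\rm diag}(0,0,4,4,3)$. So $f,g,z$ are analytic, and they are even by uniqueness. The same follows for $A$. Finally, $g(0)=0$ would give $g\equiv0$, by uniqueness and the symmetry $g\mapsto-g$. Thus $H'(0)>0$.
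\end{proof}

\begin{proposition}\label{nonexist}
There exists $\bar\alpha=\bar\alpha(\beta)\ge1$ such that no monopole has $\alpha>\bar\alpha$.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(ii), $H$ varies by at most $\sqrt3$ in a unit interval. If $H\ge2$ and $r\le1/2$, then $V\ge2(1-W^2)^2+4W^2\ge2$; by the same lemma, this cannot hold throughout a unit interval. Consequently, $H(\tau)\ge4$ implies $r(\tau)>1/2$.

Let $\beta>0$ and $\alpha>6$, and choose $\tau$ with $H(\tau)=4$. In $[\tau,\tau+1]$ we have $U\ge\beta^2(\alpha^2-36)^2/32$. Lemma \ref{basic}(ii) gives $\alpha^2\le36+7/\beta$.

Let $\beta=0$ and $\alpha>18$. Choose $\tau_0$ with $H(\tau_0)=18$, and set $t=\tau-\tau_0$. For $t\ge0$ we have $r^2H^2-1\ge80$ and $|b|\le8$, so the maximum principle gives $|W|\le e^{-5t}$. Moreover, $H\le18e^{4t}$. By Lemma \ref{elem}(c), $\kappa\ge1/2$ for $t\ge11$, and there $\ddot H\le-\dot H/2+36e^{-6t}$. At $t=11$, both $H$ and $\dot H$ are bounded by absolute constants. Hence so is $\alpha=H(+\infty)$.
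\end{proof}

\subsection{Rotation number and compactness}\label{sec22}

The vector $\zeta=e^{\int b/2}(\varphi,-\dot\varphi)$ turns \eqref{lin} into the planar Dirac system
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\dot\zeta=
\begin{pmatrix}1-W^2-r^2H^2&-b/2\\-b/2&1\end{pmatrix}\zeta .
\]
As in \cite{CDP}, we consider the angular coordinate $\theta$ of $\zeta$, normalized to vanish at the left end of $J$. It satisfies
\begin{equation}\label{theta}
\dot\theta=\sin^2\theta-b\sin\theta\cos\theta+(1-W^2-r^2H^2)\cos^2\theta .
\end{equation}
At the zeros of $\varphi$ we have $\dot\theta=1$. Hence an orbit of index $k$ satisfies
\begin{equation}\label{rot}
-\frac\pi2<\theta\le\Big(k+\frac12\Big)\pi\quad\hbox{in }J .
\end{equation}
For finite $L$, the equality $\theta(L)=(k+\frac12)\pi$ holds if and only if $\varphi(L)=0$ and $\varphi$ has exactly $k$ zeros in $(0,L)$.

The next proposition is the central step. It describes the orbits that spend a long time in a bounded range of radii, that is, that develop the infinite throat of a degenerate horizon. The constant solutions which occur in it are known from \cite{BFM95}; see also \cite{LW}.

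\begin{proposition}\label{throat}
Consider a sequence of orbits of index $k$ with $\alpha_i\to\alpha>0$. Assume that, for some $0<r_-<r_+$, the length of the interval $\{\tau:\ r_-\le r\le r_+\}$ tends to infinity. Then, along a subsequence and after translations in $\tau$, $(r,W,H,N)$ converges locally uniformly in $\R$ to a constant $(r_*,W_*,H_*,0)$, and one of the following holds:
\begin{enumerate}
\item[(I)] $W_*=0$, $r_*=1$ and $\sqrt3/2\le H_*\le\alpha$;
\item[(II)] $W_*\ne0$, $\beta>0$, $\alpha^2\ge\min\{1,\,1/2+1/\beta\}$, and $\alpha r_*$ lies between $1$ and $2/\beta$.
\end{enumerate}
In particular, $\alpha\ge\alpha_*$.
\end{proposition}
\begin{proof}
The integral of $N$ over the given interval is at most $\log(r_+/r_-)$. So there are subintervals whose length tends to infinity and on which $\int N\to0$. We translate their midpoints to $0$. By Lemmas \ref{basic} and \ref{elem}(a), a subsequence converges to a solution of \eqref{sys}--\eqref{constraint} in $\R$ with $N\equiv0$. By \eqref{Nv}, $K\equiv0$. Hence $r,W,H$ are constant and, omitting the stars,
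\begin{equation}\label{rest}
(1-W^2-r^2H^2)W=0,\qquad \big(4W^2-\beta^2r^2(\alpha^2-H^2)\big)H=0,\qquad V=\tfrac12 .
\end{equation}
Moreover, $b=\kappa$ solves $\dot\kappa=c-\kappa^2$ in the whole line, with $c=1-2W^2H^2-4U$. This forces $\kappa^2\le c\le1$.

Suppose that $W=0$. If $r^2H^2<3/4$, then the quadratic form in \eqref{theta} is uniformly positive definite for the limit solution, since $|b|\le1$. The increments of $\theta$ along the approximating orbits are then unbounded, contrary to \eqref{rot}. So $r^2H^2\ge3/4$. The second equation in \eqref{rest} gives $U=0$, and the third gives $r=1$. This is case (I).

Suppose that $W\ne0$. If $H=0$, then $W^2=1$, $U=1/2$ and $c=-1$, which is impossible. Thus $H>0$, and $y=W^2\in(0,1)$ satisfies
\[
r^2H^2=1-y,\qquad \beta^2r^2(\alpha^2-H^2)=4y .
\]
It follows that $\beta>0$, that $\alpha^2r^2=1-y+4y/\beta^2$, and that $1=2V=H^2+\alpha^2y$. Eliminating $r$ and $H$, we find $\alpha^2=P/Q$, where
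\[
P=4y+\beta^2(1-y),\qquad Q=4y^2+\beta^2(1-y^2).
\]
Now
\[
P-Q=(4-\beta^2)\,y(1-y),\qquad
P-\Big(\frac12+\frac1\beta\Big)Q=\frac{\beta-2}{2\beta}\big((\beta+2)y-\beta\big)^2 .
\]
The first identity for $\beta\le2$, and the second for $\beta>2$, give (II).
\end{proof}

The radii $r_*$ allowed by (I) and (II), for $\alpha_*\le\alpha\le\bar\alpha+1$, lie in a compact subset of $(0,+\infty)$. We fix a continuous function $\chi\ge0$, with compact support in $(0,+\infty)$, which equals $1$ near this set. The length of the throat of an orbit is measured by
\[
D=\int_J\chi(r(\tau))\,d\tau .
\]
A family of orbits of index $k$ is called \emph{tame} if $D$ is bounded on it and $\alpha$ ranges in a compact subset of $(0,\bar\alpha+1]$. Proposition \ref{throat} immediately gives:

\begin{corollary}\label{tame}
In a tame family, the time spent in any compact interval of positive radii is uniformly bounded. The orbits of index $k$ with $\alpha$ in a compact subset of $(0,\alpha_*)$ form a tame family.
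\end{corollary}

In particular, given a tame family and $\e>0$, there is $L_0(\e)$ such that $\sigma+T\le L_0(\e)$ for all horizon orbits of the family with $r_h\ge\e$ and $L\ge L_0(\e)$.

\begin{proposition}\label{compact}
Consider a sequence of orbits in a tame family.
\begin{enumerate}
\item[(a)] Assume that they are horizon orbits with $r_h\ge\e$, and that either $L_i=L\ge L_0(\e)$ is fixed and finite, or $L_i\to L=+\infty$. Then a subsequence of their data converges to the data of a horizon orbit of index $k$ and length $L$.
\item[(b)] Assume that they are monopoles, or horizon orbits with $r_h\to0$ and $L_i-\sigma_i\to+\infty$. Translate them so that $r(0)=1$. Then a subsequence converges in $C^1_{\rm loc}(\R)$ to a monopole with exactly $k$ nodes, and $D$ passes to the limit.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma \ref{basic} and Corollary \ref{radius}, the data are bounded and $H$ is bounded away from $0$. We pass to a subsequence along which the data and $\sigma_i$ converge. Lemma \ref{ivp} gives convergence of the solutions in some interval $[0,\delta]$. In bounded intervals beyond $\delta$, the functions $r,W,H,N,\kappa$ are uniformly bounded by Lemma \ref{basic}. So are $\varphi,\dot\varphi,\dot H$, which solve linear equations with bounded coefficients. Hence the limit solution exists in $[0,L]\cap\R$, and it inherits the inequalities in \eqref{far1} and \eqref{far2}. By \eqref{Npos}, it is an orbit. If $L$ is finite, its index is $k$ because $\theta(L)$ passes to the limit. If $L=+\infty$, the interior zeros of the $\varphi_i$ stay in a bounded interval by \eqref{far2}. The limit $\varphi$ has only simple zeros, and $\varphi(0)=1$; so it has exactly $k$ zeros.

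(b) Since $\dot r\le r$, the left ends of the translated intervals tend to $-\infty$. By Corollary \ref{tame}, the translated $\sigma_i$ are bounded, so the right ends tend to $+\infty$. By Lemmas \ref{basic} and \ref{elem}(a), a subsequence converges to a solution in $\R$. It satisfies $|X|\le2$ by \eqref{X}. It also inherits the inequalities in \eqref{far1} and \eqref{far2}, with $W$ in place of $\varphi$, and these give \eqref{infinity}. We have $N>0$ by \eqref{Nv}, and $H>0$ by uniqueness for the linear equation satisfied by $H\ge0$. By Corollary \ref{tame}, $r\to0$ as $\tau\to-\infty$. In particular, $D$ passes to the limit.

Lemma \ref{basic}(ii) gives $\int_\tau^{\tau+1}\big(\dot W^2+(1-W^2)^2\big)\le Cr(\tau)^2$, whence $1-W^2\le Cr$, uniformly along the sequence. Thus $W_i>0$ below a fixed radius, and the limit satisfies $W\to1$ as $\tau\to-\infty$. By Proposition \ref{centre}, it is a monopole. All interior zeros of the $W_i$ lie in a fixed compact interval, and the zeros of $W$ are simple. So $W$ has exactly $k$ zeros.
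\end{proof}

\section{The linearized eigenvalue problem}\label{sec3}

In this section $p=0$ and $h=\alpha$, so that $W\equiv0$, $H\equiv\alpha$ and $2\dot N(0)=1-1/r_h^2$. For $r_h>1$ the horizon solution is the Reissner--Nordstr\"om black hole
\[
A=1,\qquad\mu=\Big(1-\frac{r_h}r\Big)\Big(1-\frac1{r_hr}\Big).
\]
For $r_h=1$ it is $r\equiv1$, $N\equiv0$, $\kappa=\coth\tau$. If $r_h>1$, then in the variable $s=r/r_h$ equation \eqref{lin} reads
\begin{equation}\label{RN}
(\mu\varphi_s)_s+\Big(\frac1{s^2}-\alpha^2r_h^2\Big)\varphi=0,\qquad
\mu=\Big(1-\frac1s\Big)\Big(1-\frac1{r_h^2s}\Big),\qquad s>1 .
\end{equation}
We say that $r_h>1$ is an \emph{eigenvalue of index $k$} if the solution which is regular at $s=1$ tends to zero at infinity and has exactly $k$ zeros. This problem, and the role of the value $\sqrt3/2$ in it, appear in the physics literature \cite{LNW2,BFM92,BFM95}; we prove what we need.

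\begin{lemma}\label{sign}
Let $0<\alpha<\sqrt3/2$. For every large $L$ there is $r'\in(1,1/\alpha)$ such that $\theta(L)>(k+\frac12)\pi$ if $1\le r_h\le r'$, and $\theta(L)\le0$ if $r_h\ge1/\alpha$.
\end{lemma}
\begin{proof}
For $r_h=1$ we have $b=\coth\tau\to1$ and $1-r^2H^2=1-\alpha^2>1/4$. By \eqref{theta}, $\theta\to+\infty$, and the first claim follows by continuous dependence. For $r_h\ge1/\alpha$, the function $\varphi$ is positive and nondecreasing by \eqref{lin}.
\end{proof}

\begin{theorem}\label{eigen}
If $0<\alpha<\sqrt3/2$, then for every $k\ge0$ there is exactly one eigenvalue $r_k=r_k(\alpha)$ of index $k$. Moreover, $r_0>r_1>\cdots$ and $r_k\to1$. If $\alpha\ge\sqrt3/2$, there are no eigenvalues.
\end{theorem}
\begin{proof}
Let $\alpha<\sqrt3/2$. Since \eqref{RN} does not involve $\beta$, we may take $\beta=0$. For all large $L$, Lemma \ref{sign} provides an orbit of index $k$ with $p=0$, $h=\alpha$ and $r_h>1$. By Corollary \ref{tame} and Proposition \ref{compact}(a), there is one with $L=+\infty$. Its radius exceeds $1$ by \eqref{Npos}, and is an eigenvalue of index $k$.

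For uniqueness we follow \cite[Sect. 3]{CDP}. Let $\vartheta$ be the angular coordinate of $(\varphi,-\mu\varphi_s)$. Then
\[
\vartheta_s=\frac{\sin^2\vartheta}{\mu}+\Big(\frac1{s^2}-\alpha^2r_h^2\Big)\cos^2\vartheta,\qquad
\vartheta(1)=0,\quad\vartheta_s(1)=1-\alpha^2r_h^2 .
\]
Both the right-hand side and the initial slope are strictly decreasing in $r_h$. Hence $\vartheta(s)$ decreases with $r_h$ for every $s>1$. The system for $(\varphi,\mu\varphi_s)$ is an $O(1/s)$ perturbation of a constant system with eigenvalues $\pm\alpha r_h$. By the Levinson theorem for $L^2$ perturbations (\cite{Ea}; see \cite[Prop. 2.1]{CDP}), every nontrivial solution either decays exponentially along the stable direction or grows exponentially along the unstable one. Thus $\vartheta(+\infty)$ is finite, and at an eigenvalue of index $k$ it equals $k\pi+\arctan(\alpha r_h)$. The function
\[
r_h\mapsto\vartheta(+\infty)-\arctan(\alpha r_h)
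\]
is finite and strictly decreasing in $(1,+\infty)$. This proves the uniqueness of $r_k$, the ordering, and $r_k\to1$.

Finally, let $\varphi$ be an eigenfunction for some $\alpha>0$, and set $u=1-1/s$. Since $\mu\ge u^2$, integration by parts and \eqref{RN} give
\[
0\le\int_1^{+\infty}\Big(u\varphi_s+\frac\varphi2\Big)^2ds
\le\int_1^{+\infty}\Big(\frac1{2s^2}+\frac14-\alpha^2r_h^2\Big)\varphi^2\,ds .
\]
Hence $\alpha^2<\alpha^2r_h^2<3/4$.
\end{proof}

\section{The nonlinear problem}

\subsection{A global bifurcation result for black holes}\label{sec41}

We recall two facts about compact metric spaces \cite{Wh}. First, every sequence of continua has a subsequence which converges to a continuum in the Hausdorff distance. Second (the separation lemma), if no continuum meets both of two given closed subsets, then the space is the union of two disjoint compact sets, each containing one of them. Below, the degree of a map with compact zero set is its Brouwer degree with respect to $0$. We use the Leray--Schauder continuation principle in the following form.

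\begin{lemma}\label{LS}
Let $G$ be a continuous map from an open subset of $\R\times\R^d$ to $\R^d$, and let $Z$ be the set of its zeros $(t,x)$ with $t\ge t_0$. Let $Z''\subset Z'\subset Z$ be compact sets such that $Z\cap\{t=t_0\}\subset Z'$ and $Z'\setminus Z''$ is open in $Z$. If $G(t_0,\cdot)$ has nonzero degree, then some continuum in $Z'$ meets both $\{t=t_0\}$ and $Z''$.
\end{lemma}
\begin{proof}
Otherwise, the separation lemma gives a compact set which is open in $Z$ and contains $Z\cap\{t=t_0\}$. By homotopy invariance, the degree of its $t$-sections is constant. These sections are empty for large $t$, a contradiction.
\end{proof}

For finite $L$, let ${\cal O}_L$ be the open set of data $(\alpha,r_h,p,h)$, with $\alpha,r_h>0$, whose horizon solution exists in $[0,L]$ and satisfies $H>0$ in $[0,L]$ and $N(L)>0$. We define the continuous map
\[
F_L:{\cal O}_L\to\R^2,\qquad F_L=\Big(\theta(L)-\big(k+\tfrac12\big)\pi,\ H(L)-\alpha\Big).
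\]
By \eqref{Npos}, its zeros with $p\ge0$ are exactly the data of the horizon orbits of index $k$ and length $L$.

\begin{lemma}\label{degree}
Fix $\alpha\in(0,\alpha_*)$ and $\e\in(0,1)$. For every large $L$:
\begin{enumerate}
\item[(i)] there is a continuum of zeros of $F_L(\alpha,\cdot)$ in $\{p\ge0,\ r_h\ge\e\}$ which meets both $\{p=0\}$ and $\{r_h=\e\}$;
\item[(ii)] the map $(p,h)\mapsto F_L(\alpha,\e,p,h)$, restricted to $p>0$, has degree $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first data in ${\cal O}_L$ with $p=0$. By the equation for $H$, this function is nondecreasing if $h>\alpha$ and nonincreasing if $h<\alpha$. So $H(L)-\alpha$ has the sign of $h-\alpha$. In view of \eqref{Npos}, and for any value of $\alpha$,
\begin{equation}\label{trivial}
F_L=0,\quad p=0\qquad\Longrightarrow\qquad h=\alpha,\quad r_h>1 .
\end{equation}
By Lemma \ref{sign}, all these zeros lie inside a thin rectangle $[r',1/\alpha]\times[\alpha-\delta,\alpha+\delta]$ of the $(r_h,h)$-plane. The first component of $F_L$ is positive on the left side of the rectangle and negative on the right side. The second is negative on the lower side and positive on the upper side. Hence the restriction of $F_L(\alpha,\cdot)$ to $p=0$ has degree $-1$.

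Now define
\[
G(t,r_h,p,h)=\big(F_L(\alpha,r_h,p,h),\ (1-t)p-t(r_h-\e)\big)
\]
on the open set where $F_L$ is defined and at least one of $p$, $r_h-\e$ is positive. Its zeros with $0\le t\le1$ satisfy $p\ge0$ and $r_h\ge\e$. By \eqref{trivial}, $F_L$ has no zero with $p=0$ and $r_h=\e$. Therefore, by Corollary \ref{tame} and Proposition \ref{compact}(a), the zeros of $G$ with $0\le t\le1$ form a compact set. Up to sign, the degree of $G(0,\cdot)$ is the one just computed, and the degree of $G(1,\cdot)$ is the one in (ii). Homotopy invariance gives (ii), and Lemma \ref{LS} gives (i).
\end{proof}

\begin{theorem}\label{main-bh}
Let $\beta\ge0$, $0<\alpha<\alpha_*(\beta)$ and $k\ge0$. There is a connected set ${\cal C}_k\subset\R^3$, containing the point $(r_k,0,\alpha)$, such that:
\begin{enumerate}
\item[(1)] every other point of ${\cal C}_k$ is the triple $(r_h,W(r_h),H(r_h))$ of a non-abelian black hole with exactly $k$ nodes;
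\item[(2)] $r_h$ takes on ${\cal C}_k$ every value in $(0,r_k)$;
\item[(3)] every sequence in ${\cal C}_k$ with $r_h\to0$ has a subsequence along which $(W,H,\mu)$ converges, locally uniformly in $r>0$, to a monopole with exactly $k$ nodes.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\e\in(0,1)$. The continua of Lemma \ref{degree}(i) are uniformly bounded, by Lemma \ref{basic} and Corollary \ref{radius}. Along a sequence $L_i\to+\infty$ they converge to a continuum ${\cal C}_k^\e$ which meets $\{p=0\}$ and $\{r_h=\e\}$. By Proposition \ref{compact}(a), its points are data of orbits of index $k$ with $L=+\infty$. These are black holes by Corollary \ref{radius}.

If such a point has $p=0$, then $h=\alpha$, by the monotonicity of $H$ used for \eqref{trivial}. Theorem \ref{eigen} then gives $r_h=r_k$. Thus all the sets ${\cal C}_k^\e$ contain $(r_k,0,\alpha)$, and no other point with $p=0$. Their union ${\cal C}_k$ is connected and satisfies (1) and (2). Statement (3) follows from Corollary \ref{tame} and Proposition \ref{compact}(b).
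\end{proof}

\subsection{Application to regular monopoles}\label{sec42}

We now let $\alpha$ vary. Let ${\cal M}_k$ be the set of monopoles with exactly $k$ nodes, for the given $\beta$ and all $\alpha>0$. We identify a solution with the value of
\begin{equation}\label{data}
(\alpha,W,\dot W,H,\dot H,N,\kappa)\in\R^7\qquad\hbox{at }r=1 .
\end{equation}
By continuous dependence, convergence in ${\cal M}_k$ is locally uniform convergence of the solutions, and $D$ is continuous on ${\cal M}_k$.

\begin{theorem}\label{main-mon}
Let $\beta\ge0$. There are no monopoles with $\alpha>\bar\alpha(\beta)$. For every $k\ge0$ there is a connected set ${\cal B}_k\subset{\cal M}_k$ such that:
\begin{enumerate}
\item[(1)] $\alpha$ takes on ${\cal B}_k$ every value in $(0,\alpha_*(\beta))$;
\item[(2)] ${\cal B}_k$ contains a sequence which develops a degenerate horizon. Namely, along it $\alpha$ converges to some $\alpha_c\in[\alpha_*,\bar\alpha]$, and the monopoles converge to a throat of type (I) or (II) in the sense of Proposition \ref{throat}. In particular, $\min\mu\to0$.
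\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{nonexist}. We set
\[
\Phi=\max\{\alpha-\tfrac12,0\}\,D-\frac1\alpha .
\]
For each integer $j\ge2$, the orbits of index $k$ with
\begin{equation}\label{window}
1/j\le\alpha\le\bar\alpha+1,\qquad\Phi\le j
\end{equation}
form a tame family. Indeed, Corollary \ref{tame} applies when $\alpha\le7/10<\alpha_*$, and $D\le5(j+2)$ when $\alpha\ge7/10$. By Propositions \ref{nonexist} and \ref{compact}(b), the continuous function $\Phi:{\cal M}_k\to\R$ is therefore proper.

\emph{Step 1: for every $j\ge2$ there is a continuum in ${\cal M}_k$ on which $\Phi$ takes the values $-j$ and $j$.}
Take $\e_i\to0$ and $L_i\ge L_0(\e_i)+i$, so large that Lemma \ref{degree} holds for $\alpha=1/j$ and $\e=\e_i$. Consider the map $(\alpha,p,h)\mapsto F_{L_i}(\alpha,\e_i,p,h)$, for $p>0$. Let $Z'$ be the set of its zeros which satisfy \eqref{window}. It is compact by Proposition \ref{compact}(a) and \eqref{trivial}. Let $Z''$ be the subset where $\Phi=j$ or $\alpha=\bar\alpha+1$. By Lemmas \ref{degree}(ii) and \ref{LS}, some continuum in $Z'$ joins $\{\alpha=1/j\}$ to $Z''$.

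We map these continua to $\R^7$ by \eqref{data}. This map is continuous, since the orbits cross $r=1$ with $\dot r>0$. By Proposition \ref{compact}(b), the images are uniformly bounded, and a subsequence converges to a continuum in ${\cal M}_k$. This continuum contains a point with $\alpha=1/j$, where $\Phi=-j$. It also contains a point with $\Phi=j$ or $\alpha=\bar\alpha+1$, and the second possibility is excluded by Proposition \ref{nonexist}.

\emph{Step 2: there is a connected set ${\cal B}_k\subset{\cal M}_k$ with $\Phi({\cal B}_k)=\R$.}
The argument is a classical one in continuum theory. We compactify ${\cal M}_k$ by adding two points $e_\pm$, corresponding to $\Phi\to\pm\infty$; the resulting space is metrizable. A limit of the continua of Step 1 contains $e_-$ and $e_+$. By Zorn's lemma, it contains a continuum $S$ which is minimal with this property. Set ${\cal B}_k=S\setminus\{e_-,e_+\}$.

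Suppose that ${\cal B}_k$ is the union of two disjoint, nonempty, relatively closed sets $S_1$ and $S_2$. By minimality, neither of the compact sets $S_l\cup\{e_-,e_+\}$ contains a continuum through both $e_-$ and $e_+$. By the separation lemma, each of them splits into disjoint compact sets $S_l^-\ni e_-$ and $S_l^+\ni e_+$. Then $S_1^-\cup S_2^-$ and $S_1^+\cup S_2^+$ disconnect $S$, which is absurd. So ${\cal B}_k$ is connected. It accumulates at both $e_\pm$, whence $\Phi({\cal B}_k)=\R$.

\emph{Step 3: conclusion.} Along a sequence in ${\cal B}_k$ with $\Phi\to+\infty$ we have $1/2<\alpha\le\bar\alpha$ and $D\to+\infty$. Proposition \ref{throat} gives (2). Along a sequence with $\Phi\to-\infty$ we have $\alpha\to0$. Since ${\cal B}_k$ is connected and $\alpha_c\ge\alpha_*$, (1) follows.
\end{proof}

\begin{remark}\label{final}\rm
1. For $\beta\le4$, the range of $\alpha$ in Theorem \ref{main-bh} is optimal: by Theorem \ref{eigen}, the eigenvalues $r_k$ do not exist when $\alpha\ge\sqrt3/2$.

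2. According to the computations in \cite{BFM92,BFM95}, the excited monopoles with $\beta=0$ cease to exist at $\alpha=\sqrt3/2=\alpha_*(0)$. Moreover, as $\beta\to+\infty$, the largest $\alpha$ for which a monopole is found tends to $1/\sqrt2$, which is also the limit of $\alpha_*(\beta)$.

3. The computed nodeless branch goes beyond $\alpha_*$; for $\beta=0$ it reaches $\alpha\approx1.40$. Theorem \ref{main-mon} follows a nodeless branch up to the formation of a horizon, but it does not determine $\alpha_c$ or the largest admissible $\alpha$. We make no claim about uniqueness or stability.
\end{remark}

\end{document}
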